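\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\sP}{\mathscr{P}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\Choquet}{\mathscr{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\zmin}{z_{\min}}
\newcommand{\partn}[1]{{\smallskip \noindent \textbf{#1.}}}

\begin{document}

\title[Orbit equivalence and indifferent measures]{Orbit equivalence classes and indifferent measures of post-critical sets of logistic maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
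We prove that every minimal Cantor system is strongly orbit equivalent to the restriction of a logistic map to the $\omega$-limit set of its critical point.
This answers a question of Cortez and Rivera-Letelier.
We also determine, up to isomorphism, the non-atomic ergodic measures of logistic maps whose Lyapunov exponent is zero: they are exactly the systems that can be approximated by Rokhlin towers with lacunary heights.
This class contains the systems of finite rank, but not all systems of zero entropy.
Any countable family of systems in this class can be placed at prescribed extreme points of a prescribed simplex of invariant measures.
\end{abstract}

\maketitle

\section{Introduction}
For $\lambda \in (0,4]$ consider the \emph{logistic map}
$$ f_\lambda : [0,1] \to [0,1], \qquad f_\lambda(x) = \lambda x(1-x). $$
Its \emph{post-critical set} $X_\lambda$ is the $\omega$-limit set of the critical point $c = \frac12$.
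An invariant probability measure $\mu$ of $f_\lambda$ is \emph{indifferent} if it is ergodic and its Lyapunov exponent $\int \log |f_\lambda'| \, d\mu$ is zero.

A \emph{minimal Cantor system} is a minimal homeomorphism of a Cantor set.
A \emph{strong orbit equivalence} between two such systems is a homeomorphism that sends orbits onto orbits, and whose two orbit cocycles have at most one point of discontinuity each.

By an \emph{ergodic system} $(Y,\nu,R)$ we mean an ergodic automorphism of a non-atomic standard probability space.
Given a finite measurable partition $\sP$ of $Y$, two points $y, y'$ are \emph{$(\sP,\eps,H)$-close} if $R^t y$ and $R^t y'$ lie in different atoms of $\sP$ for at most $\eps H$ of the times $t = 0, \ldots, H-1$.
A Rokhlin tower $B, RB, \ldots, R^{H-1}B$ is \emph{$(\sP,\eps)$-homogeneous} if any two points of $B$ are $(\sP,\eps,H)$-close.
We call the system \emph{lacunary} if, for every $\sP$ and every $\eps > 0$, a set of measure at least $1-\eps$ is covered by finitely many disjoint $(\sP,\eps)$-homogeneous towers whose heights satisfy
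$$ H_1 \ge 1/\eps \quad \text{and} \quad H_{j+1} \ge H_j/\eps. $$
Allowing only one tower gives the systems of rank one.

Our main result is the following.
Kneading maps and their generalized odometers are recalled in \S\ref{ss:kneading}.

\begin{main}
Let $(X,T)$ be a minimal Cantor system.
\begin{enumerate}
\item[1.]
There is $\lambda \in (0,4]$ such that the kneading map of $f_\lambda$ diverges, $(X_\lambda, f_\lambda)$ is a minimal Cantor system conjugate to the generalized odometer of this kneading map, and there is a strong orbit equivalence $F : X \to X_\lambda$.
\item[2.]
Let $(\mu_s)_s$ be a finite or countable family of distinct ergodic invariant probability measures of $T$, and for each $s$ let $(Y_s,\nu_s,R_s)$ be an ergodic system.
Then the following are equivalent.
\begin{enumerate}
\item[(a)] In part~1 we can choose $\lambda$ and $F$ so that $(X_\lambda, F_*\mu_s, f_\lambda)$ is isomorphic to $(Y_s,\nu_s,R_s)$ for every $s$.
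\item[(b)] Each $(Y_s,\nu_s,R_s)$ is lacunary, and its eigenvalues include every root of unity that is a continuous eigenvalue of $T$.
\end{enumerate}
\end{enumerate}
\end{main}

\begin{remark}
The kneading maps $Q$ that we construct satisfy $Q(k) \le k-2$ for $k \ge 2$.
As explained in \cite[\S3]{CR1}, the map $f_\lambda$ is then non-renormalizable and conjugate to a symmetric tent map.
So the same systems are realized in the tent family.
\end{remark}

Cortez and Rivera-Letelier proved in \cite{CR1} that every metrizable Choquet simplex with a compact and totally disconnected set of extreme points is the simplex of invariant measures of a minimal post-critical set.
In \cite{CR2} they extended this to all metrizable Choquet simplices.
They then asked whether every orbit equivalence class contains the natural extension of the generalized odometer of a kneading map \cite[Question~4]{CR2}, and in \cite{CR3} they proved this for uniquely ergodic classes.
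Even for those classes they left open whether the generalized odometer can be replaced by the post-critical set.
Part~1 of the Main Theorem answers both questions, for all classes, for strong orbit equivalence, and without passing to a natural extension.
It implies the realization theorems of \cite{CR1,CR2}, because an orbit equivalence preserves the simplex of invariant measures and every simplex occurs for some minimal Cantor system \cite{Dow}.

Those theorems describe the set of indifferent measures as a topological space.
Part~2 leads to a description of the measures themselves.

\begin{corollary}\label{c:indifferent}
An ergodic system is isomorphic to an indifferent measure of a logistic map if and only if it is lacunary.

Moreover, let $\Choquet$ be a non-empty metrizable Choquet simplex, and assign a lacunary system to each point of a finite or countable set of extreme points of $\Choquet$.
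Then there is $\lambda$ such that $(X_\lambda,f_\lambda)$ is a minimal Cantor system, and there is an affine homeomorphism from $\Choquet$ onto its simplex of invariant measures that sends each of these points to a measure isomorphic to the assigned system.
The measures in this simplex are precisely the invariant probability measures of $f_\lambda$ with zero Lyapunov exponent, and they are equilibrium states for $-\log|f_\lambda'|$.
\end{corollary}

All systems of local rank one are lacunary, see Appendix~\ref{a:examples}.
Thus irrational rotations, ergodic interval exchanges and mixing systems of rank one all occur as indifferent measures.
By Ruelle's inequality an indifferent measure has zero entropy, and the Jewett--Krieger theorem might suggest that there is no other restriction.
This is not so.

\begin{corollary}\label{c:obstruction}
Let $\alpha$ be irrational.
With respect to Lebesgue measure, the map $(x,y) \mapsto (x+\alpha, y+x)$ of the $2$-torus is isomorphic to an indifferent measure of a logistic map, and the map $(x,y,z) \mapsto (x+\alpha,y+x,z+y)$ of the $3$-torus is not.
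\end{corollary}

\begin{remark}
A Jewett--Krieger model of the last map shows that strong orbit equivalence cannot be replaced by conjugacy in part~1 of the Main Theorem, even for uniquely ergodic systems of zero entropy.
Countability cannot be dropped from Corollary~\ref{c:indifferent}, and hence from part~2.
Indeed, if $\Choquet$ has continuum many extreme points, then assigning irrational rotations to all of them produces more sets of isomorphism classes than there are parameters.
\end{remark}

\subsection{Notes and references}
The generalized odometer of a kneading map is due to Bruin, Keller and St.~Pierre \cite{BKS}.
Bruin \cite{Bru03} represented it by a Bratteli diagram, and gave a minimal post-critical set that is not uniquely ergodic.
Post-critical sets on which the map is a homeomorphism were constructed in \cite{Bru99,BKM}; see \cite{AC} for recent work.
The plan of presenting a dimension group by matrices adapted to kneading maps comes from \cite{CR3}, and our verification of admissibility is similar to the one in \cite{CR2}.

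Part~2 of the Main Theorem is modeled on theorems of Ormes \cite{Orm} and of Kornfeld and Ormes \cite{KO}.
They showed that, among all minimal Cantor systems, the eigenvalue condition is the only obstruction.
Our proof does not use their theorems, but it shares their scheme of successively corrected towers.
Lemma~\ref{l:covering} is a covering argument in the style of Ornstein and Weiss \cite{OW}.
Lemma~\ref{l:prefixes} is a form of the known fact that indifferent measures do not lift to the Hofbauer tower, see \cite{BK}.

\subsection{Strategy and organization}
After some preliminaries in \S\ref{s:preliminaries}, we introduce ``bordered systems'' in \S\ref{s:bordered}.
These are Bratteli--Vershik systems in which each tower of a given level is both an initial and a final segment of the next tower of that level.
In the same section we reduce the Main Theorem to Theorems~\ref{t:logistic}, \ref{t:realization} and~\ref{t:necessity}.

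In \S\ref{s:logistic} we prove that every bordered system is a post-critical set.
The condition on initial segments produces a kneading map, and the one on final segments makes the logistic map injective.
In \S\ref{s:realization} we construct a bordered system with a prescribed dimension group and prescribed measures.
The main algebraic point is that any finite set of positive elements of the group lies in the monoid generated by a rapidly decreasing chain.
In \S\ref{s:necessity} we prove that indifferent measures are lacunary.
The examples are in Appendix~\ref{a:examples}.

\section{Preliminaries}\label{s:preliminaries}
We put $\NN = \{0,1,\ldots\}$.
Inequalities between vectors are understood coordinatewise.

\subsection{Kneading maps and generalized odometers}\label{ss:kneading}
Put $J_0 = [0,c]$, $J_1 = [c,1]$ and $J_* = \{c\}$.
The \emph{itinerary} of $x$ under a logistic map $f$ is the sequence whose $j$-th term, for $j \ge 0$, is $0$, $*$ or $1$ according to whether $f^j(x)$ is less than, equal to, or greater than $c$.

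A function $Q : \NN \to \NN$ is a \emph{kneading map} if $Q(0) = 0$ and if for each $k \ge 1$ we have $Q(k) < k$ and, in the lexicographical order,
\begin{equation}\label{e:admissible}
(Q(k+j))_{j \ge 1} \succeq (Q(Q^2(k)+j))_{j \ge 1}.
\end{equation}
Its \emph{cutting times} are given by $S_0 = 1$ and $S_k = S_{k-1} + S_{Q(k)}$.
Its \emph{kneading sequence} $(K_j)_{j \ge 1}$ is the sequence of $0$'s and $1$'s given by $K_1 = 1$ and, for $k \ge 1$, by
\begin{equation}\label{e:kneading}
K_{S_{k-1}+j} = K_j \ \text{ for } 1 \le j < S_{Q(k)}, \qquad K_{S_k} \ne K_{S_{Q(k)}}.
\end{equation}
There is a logistic map $f$ for which $(K_j)_{j \ge 1}$ is the itinerary of $f(c)$, and $Q$ is then the kneading map of $f$; see \cite{Bru95} and \cite[\S II.4]{dMvS}.

Suppose that $Q$ diverges, that is, $Q(k) \to \infty$.
By \eqref{e:kneading} the kneading sequence has infinitely many distinct shifts, so $c$ is not attracted to a cycle.
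By the theorems of Singer and Guckenheimer \cite[Chapter~II]{dMvS}, there is no non-degenerate interval on which all iterates of $f$ are monotone.
Thus
\begin{equation}\label{e:homterval}
\text{if for each $j \ge 0$ one of $J_0$, $J_1$ contains $f^j(x)$ and $f^j(x')$, then $x = x'$.}
\end{equation}
Let $\Omega_Q$ be the set of $x \in \{0,1\}^\NN$ such that $x_k = 1$ implies $x_j = 0$ for $Q(k+1) \le j < k$.
For each $m \in \NN$ there is a unique $x = \langle m \rangle$ in $\Omega_Q$ with $\sum_k x_kS_k = m$.
The map $\langle m \rangle \mapsto \langle m+1 \rangle$ extends to a continuous minimal map $T_Q$ of $\Omega_Q$, called the \emph{generalized odometer} of $Q$ \cite{BKS}.

\subsection{Dimension groups}\label{ss:groups}
For a minimal Cantor system $(X,T)$, let $G$ be the quotient of $C(X,\ZZ)$ by the coboundaries.
It is ordered by the classes of non-negative functions, and its unit is $u = [1]$.
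Let $\Sigma$ be the set of \emph{states}, that is, of positive homomorphisms $\tau : G \to \RR$ with $\tau(u) = 1$.
For $g \in G$ put $\widehat g(\tau) = \tau(g)$.
We use the following facts.
\begin{enumerate}
\item[(D1)]
$G$ is a non-cyclic simple dimension group, and every such group with an order unit arises in this way.
It is the direct limit of a sequence of ordered groups $\ZZ^{\ell}$ under matrices whose entries are all at least $2$.
Integration identifies the simplex of invariant probability measures with $\Sigma$ \cite{HPS}.
\item[(D2)]
We have $g > 0$ if and only if $\widehat g > 0$ everywhere on $\Sigma$.
The functions $\widehat g$ are uniformly dense among the continuous affine functions on $\Sigma$ \cite[Chapter~4]{Eff}.
\item[(D3)]
Strongly orbit equivalent systems have isomorphic unital ordered groups.
Every isomorphism between the unital ordered groups of two systems is induced by a strong orbit equivalence \cite[Theorem~2.1 and its proof]{GPS}.
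\item[(D4)]
The number $\exp(2\pi i/p)$ is a continuous eigenvalue of $T$ if and only if $u \in pG$; see \cite{Orm}.
\end{enumerate}
We also use Edwards' separation theorem \cite[\S II.3]{Alf}: if on a Choquet simplex an upper semicontinuous convex function lies below a lower semicontinuous concave one, then some continuous affine function lies between them.

\subsection{Words and castles}\label{ss:words}
Let $h = (h_1, \ldots, h_d)$ be a vector of positive integers, and put
$$ \sF(h) = \{ (i,t) \in \ZZ^2 \mid 1 \le i \le d, \ 0 \le t < h_i \}. $$
For a word $w$ in the letters $1, \ldots, d$, let $[w] \in \ZZ^d$ be the vector that counts the occurrences of each letter.
The \emph{height} of $w$ is $\|w\| = h \cdot [w]$.
A list of non-empty words $w_1, \ldots, w_N$ defines a map
$$ \Phi : \sF(\|w_1\|, \ldots, \|w_N\|) \to \sF(h), $$
by $\Phi(j, \|x\| + t) = (i,t)$ whenever $(i,t) \in \sF(h)$ and the word $xi$ is a prefix of $w_j$.
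We write $w \lhd w'$ if $w' = wxw$ for some possibly empty word $x$.
Note that each integer vector $v \ge 2[w]$ equals $[w']$ for some $w'$ with $w \lhd w'$.

Let $(Y,\nu,R)$ be an ergodic system; invariant null sets will be discarded freely.
A \emph{castle of type $h$} is a measurable map $\xi : Y \to \sF(h)$ such that $\xi^{-1}(i,t) = R^t(\xi^{-1}(i,0))$ for all $(i,t)$.
Its \emph{bases} $\xi^{-1}(i,0)$ are allowed to be empty.
Alpern's theorem states that, if the $h_i$ have greatest common divisor $1$ and $\alpha$ is a positive vector with $h \cdot \alpha = 1$, then every aperiodic automorphism has a castle of type $h$ whose bases have measures $\alpha_1, \ldots, \alpha_d$; see \cite{EP}.

If $\exp(2\pi i/p)$ is an eigenvalue of $R$, then there is a measurable map
\begin{equation}\label{e:phase}
\theta : Y \to \ZZ/p\ZZ \quad \text{with} \quad \theta \circ R = \theta + 1.
\end{equation}

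We will use the ergodic theorem for $R$ and $R^{-1}$ in the following form.
\begin{enumerate}
\item[(E)]
Let $D \subset Y$ be measurable and let $\beta > \nu(D)$.
Consider the set of $y$ such that $\#\{t \in W \mid R^ty \in D\} \le \beta \, \#W$ for every interval of integers $W \ni 0$ with $\#W \ge L$.
Its measure tends to $1$ as $L \to \infty$.
\end{enumerate}

\section{Bordered systems}\label{s:bordered}
In this section we define bordered systems, state three theorems, and deduce from them the Main Theorem and Corollary~\ref{c:indifferent}.

Put $d_0 = 1$.
Suppose that for each $n \ge 0$ we are given an integer $d_{n+1} \ge 2$ and words in the letters $1, \ldots, d_n$ satisfying
\begin{equation}\label{e:bordered}
w_{n+1,0} \lhd w_{n+1,1} \lhd \cdots \lhd w_{n+1,d_{n+1}}, \qquad w_{n+1,0} = d_n\,1\,2 \cdots d_n.
\end{equation}
Define vectors $h_n = (h_{n,1}, \ldots, h_{n,d_n})$ by $h_{0,1} = 1$ and $h_{n+1,j} = h_n \cdot [w_{n+1,j}]$.
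Let $\Phi_n : \sF(h_{n+1}) \to \sF(h_n)$ be the map defined by $w_{n+1,1}, \ldots, w_{n+1,d_{n+1}}$, and put
$$ Z = \varprojlim_n (\sF(h_n), \Phi_n). $$
We write $(i_n(z), t_n(z))$ for the $n$-th coordinate of $z \in Z$.

Each word in \eqref{e:bordered} begins and ends with $d_n$.
So there is a unique point $\zmin$ with $t_n = 0$ for all $n$, and a unique point $z_{\max}$ with $t_n = h_{n,i_n} - 1$ for all $n$.
Put $V(z_{\max}) = \zmin$.
For any other $z$, let $V(z)$ be the point whose $n$-th coordinate is $(i_n(z), t_n(z)+1)$ for all large $n$.
We call $(Z,V)$ a \emph{bordered system}.

Since each word contains every letter, $(Z,V)$ is the Bratteli--Vershik system of a simple, properly ordered diagram.
By \cite{HPS} it is a minimal Cantor system, and its ordered group is the direct limit of the maps
\begin{equation}\label{e:limit}
\ZZ^{d_n} \to \ZZ^{d_{n+1}}, \qquad \zeta \mapsto ([w_{n+1,j}] \cdot \zeta)_{j = 1}^{d_{n+1}}.
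\end{equation}
Here the $i$-th basis vector of $\ZZ^{d_n}$ is the class of the indicator function of each of the sets $\{i_n = i, t_n = t\}$.

\begin{theoalph}\label{t:logistic}
For each bordered system $(Z,V)$ there is $\lambda \in (0,4]$ such that the kneading map $Q$ of $f_\lambda$ diverges, $Q(k) \le k-2$ for $k \ge 2$, and $(Z,V)$ is topologically conjugate to both $(X_\lambda,f_\lambda)$ and $(\Omega_Q,T_Q)$.
\end{theoalph}

\begin{theoalph}\label{t:realization}
Let $(G,u)$ be the unital ordered group of a minimal Cantor system, and let $\tau_1, \tau_2, \ldots$ be an empty, finite or infinite sequence of distinct extreme states.
For each $s$ let $(Y_s,\nu_s,R_s)$ be a lacunary system that has $\exp(2\pi i/p)$ as an eigenvalue whenever $u \in pG$.
Then there are a bordered system $(Z,V)$ and an isomorphism of its unital ordered group with $(G,u)$, such that for each $s$ the invariant measure of $V$ corresponding to $\tau_s$ is isomorphic to $(Y_s,\nu_s,R_s)$.
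\end{theoalph}

\begin{theoalph}\label{t:necessity}
If $\mu$ is a non-atomic indifferent measure of a logistic map $f$, then $([0,1],\mu,f)$ is invertible modulo null sets, and it is lacunary.
\end{theoalph}

We also need the following result from \cite[Appendix~A]{CR1}.
If the kneading map of $f_\lambda$ diverges, then an invariant probability measure is supported on $X_\lambda$ if and only if its Lyapunov exponent is zero, and in that case it is an equilibrium state for $-\log|f_\lambda'|$.

\begin{proof}[Proof of the Main Theorem]
Part~1 and the implication (b)$\Rightarrow$(a) follow from Theorem~\ref{t:realization}, Theorem~\ref{t:logistic} and (D3).
Suppose that (a) holds.
Each $F_*\mu_s$ is non-atomic, and it is indifferent by the result just quoted.
So it is lacunary by Theorem~\ref{t:necessity}.
By (D3) and (D4), each root of unity that is a continuous eigenvalue of $T$ is also one of $(X_\lambda,f_\lambda)$.
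It is therefore an eigenvalue of $R_s$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:indifferent}]
By Theorem~\ref{t:necessity} it is enough to prove the second assertion.
By \cite{Dow} there is a minimal Cantor system whose group $(G,u)$ has state space $\Choquet$.
Order $G \oplus \ZZ$ by declaring $(g,m) > 0$ when $g > 0$, and take $(u,1)$ as the unit.
This is again a non-cyclic simple dimension group with state space $\Choquet$; the interpolation property follows from (D2) and Edwards' theorem.
Its unit is divisible by no integer $p \ge 2$.
Let $(X,T)$ be a system with this group, given by (D1).
By (D4) the eigenvalue condition in (b) is void, so the Main Theorem and the result quoted above give the assertion.
\end{proof}

\section{Bordered systems and post-critical sets}\label{s:logistic}
This section contains the proof of Theorem~\ref{t:logistic}.
We fix a bordered system $(Z,V)$ throughout.

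\subsection{The kneading map}
For each $n \ge 0$, the heights of the non-empty prefixes of $w_{n+1,d_{n+1}}$ increase from $h_{n,d_n}$ to $h_{n+1,d_{n+1}}$, and they include all the numbers $h_{n+1,j}$.
Let $1 = S_0 < S_1 < \cdots$ be the integers obtained in this way as $n$ varies.
Define $k_n$ by $S_{k_n} = h_{n,d_n}$, and put
$$ I_0 = \{0\}, \qquad I_{n+1} = \{k_n+1, \ldots, k_{n+1}\}. $$
For $k \in I_{n+1}$ the difference $S_k - S_{k-1}$ is one of the numbers $h_{n,i}$.
It is thus equal to $S_{Q(k)}$ for a unique $Q(k) \in I_n$.
Put $Q(0) = 0$.
Since $w_{n+1,1}$ has more than two letters, we have
\begin{equation}\label{e:room}
S_{k_n+1} < h_{n+1,1}.
\end{equation}

\begin{lemma}
The function $Q$ is a diverging kneading map, and $Q(k) \le k-2$ for $k \ge 2$.
\end{lemma}
\begin{proof}
The inclusion $Q(I_{n+1}) \subset I_n$ shows that $Q$ diverges and that $Q(k) < k$ for $k \ge 1$.
It also gives $Q(k) \le k-2$ when $k \ge 2$ is not of the form $k_n + 1$.
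For $n \ge 1$ the second letter of $w_{n+1,d_{n+1}}$ is $1 \ne d_n$, so $Q(k_n+1) < k_n$.

To check \eqref{e:admissible}, let $k \in I_n$.
If $n \ge 2$, then $Q^2(k) + 1 \le k_{n-1}$, so
$$ Q(Q^2(k)+1) \le k_{n-2} < Q(k+1). $$
If $n = 1$, then $Q^2(k) = 0$.
In this case the right side of \eqref{e:admissible} begins with $k_1$ zeros, and the left side begins with exactly $k_1 - k$ zeros.
\end{proof}

Let $(K_j)_{j \ge 1}$ be the kneading sequence of $Q$, and let $f = f_\lambda$ be a corresponding logistic map.
Each $w_{n+1,j}$ is a prefix of $w_{n+1,d_{n+1}}$.
So for $z \in Z$ and $n \ge 0$, either $t_{n+1}(z) = t_n(z)$, or there is a unique $k \in I_{n+1}$ such that
\begin{equation}\label{e:digit}
t_{n+1}(z) = S_{k-1} + t_n(z) \quad \text{and} \quad t_n(z) < h_{n,i_n(z)} = S_{Q(k)}.
\end{equation}

\subsection{Itineraries}
Put $\kappa(\zmin) = *$.
For $z \ne \zmin$ put $\kappa(z) = K_{t_n(z)}$, where $n$ is any integer with $t_n(z) \ne 0$.
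By \eqref{e:kneading} and \eqref{e:digit} this does not depend on $n$.
The function $\kappa$ is locally constant on $Z \setminus \{\zmin\}$, and $\kappa(V^j\zmin) = K_j$ for $j \ge 1$.
Put
$$ \rho(z) = \inf\{ j \ge 1 \mid \kappa(V^jz) \ne K_j \} \in \{1, 2, \ldots, \infty\}. $$

\begin{lemma}\label{l:base}
We have $t_n(z) = 0$ if and only if $\rho(z) \ge h_{n,1}$.
In particular, $\rho(z) = \infty$ only for $z = \zmin$.
\end{lemma}
\begin{proof}
If $t_n(z) = 0$, then $t_n(V^jz) = j$ for $1 \le j < h_{n,1}$, so $\rho(z) \ge h_{n,1}$.

Suppose that $t_n(z) \ne 0$, and take $m < n$ with $t_m(z) = 0 \ne t_{m+1}(z)$.
By \eqref{e:digit} there is $k \in I_{m+1}$ such that $t_{m+1}(z) = S_{k-1}$ and $h_{m,i_m(z)} = S_q$, where $q = Q(k) \le k_m$.
Put $z' = V^{S_q}z$.
Then $t_{m+1}(z')$ is either $S_k$ or $0$.

In the first case $\kappa(z') = K_{S_k} \ne K_{S_q}$, so $\rho(z) \le S_q$.
In the second case, since $S_{Q(q+1)} \le S_q < h_{m+1,1}$, we have
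$$ \kappa(V^{S_{q+1}}z) = \kappa(V^{S_{Q(q+1)}}z') = K_{S_{Q(q+1)}} \ne K_{S_{q+1}}, $$
so $\rho(z) \le S_{q+1}$.
In both cases \eqref{e:room} gives $\rho(z) < h_{m+1,1} \le h_{n,1}$.
\end{proof}

\begin{lemma}\label{l:injective}
A point $z \in Z$ is determined by the sequence $(\kappa(V^jz))_{j \ge 0}$.
\end{lemma}
\begin{proof}
Suppose that $z$ and $z'$ give the same sequence, and fix $n \ge 0$.
By Lemma~\ref{l:base}, the first positive time of entry to $\{t_{n+1} = 0\}$ is the same for both points.
That is,
$$ h_{n+1,i_{n+1}(z)} - t_{n+1}(z) = h_{n+1,i_{n+1}(z')} - t_{n+1}(z'). $$
One of the words $w_{n+1,i_{n+1}(z)}$ and $w_{n+1,i_{n+1}(z')}$ is a suffix of the other.
So $\Phi_n$ takes the same value at the $(n+1)$-th coordinates of $z$ and $z'$.
Hence their $n$-th coordinates agree.
\end{proof}

\subsection{Proof of Theorem~\ref{t:logistic}}
\

\partn{1}
Let $\Gamma$ be the closure of $\{(V^m\zmin, f^m(c)) \mid m \ge 0\}$ in $Z \times [0,1]$.
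It is forward invariant under $V \times f$.
It projects onto $Z$ and onto the closure of the orbit of $c$.
For $(z,x) \in \Gamma$ with $z \ne \zmin$ we have $x \in J_{\kappa(z)}$, because $\kappa$ is constant near $z$.

Suppose that $(\zmin,x) \in \Gamma$.
Then $f^j(x) \in J_{K_j}$ for all $j \ge 1$.
By \eqref{e:homterval} we get $f(x) = f(c)$, so $x = c$.
Conversely, suppose that $(z,c) \in \Gamma$.
Then $f^j(c) \in J_{\kappa(V^jz)}$ for all $j \ge 1$.
Since $f^j(c) \ne c$, this gives $\rho(z) = \infty$, so $z = \zmin$.

It follows that for every $(z,x) \in \Gamma$ the itinerary of $x$ is $(\kappa(V^jz))_{j \ge 0}$.
This sequence determines $x$ by \eqref{e:homterval}, and it determines $z$ by Lemma~\ref{l:injective}.
So the compact set $\Gamma$ is the graph of a conjugacy between $V$ and the restriction of $f$ to the closure of the orbit of $c$.
By minimality this closure is $X_\lambda$.

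\partn{2}
For $z \in Z$, let $\iota(z) \in \{0,1\}^\NN$ be the sequence whose $1$'s are at the positions $k-1$, where $k$ runs through the integers that occur in \eqref{e:digit} as $n$ varies.
The map $\iota$ is continuous, and
$$ t_n(z) = \sum_{j < k_n} \iota(z)_j S_j. $$
The inequality in \eqref{e:digit} shows that $\iota(z) \in \Omega_Q$.
The number $t_{n+1}(z)$ determines the $n$-th coordinate of $z$, because all the $w_{n+1,j}$ are prefixes of one word.
So $\iota$ is injective.
Finally, $\iota(V^m\zmin) = \langle m \rangle$ for all $m \ge 0$.
Since $V$ and $T_Q$ are continuous and minimal, $\iota$ is onto and $\iota \circ V = T_Q \circ \iota$.
\qed

\section{Dimension groups and invariant measures of bordered systems}\label{s:realization}
We now prove Theorem~\ref{t:realization}, using the notation of \S\ref{ss:groups}.
When the sequence of states is empty, which is the case used in part~1 of the Main Theorem, Lemma~\ref{l:chain} is the only one of the following lemmas that is needed.

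\subsection{Chains in a dimension group}
For $a = (a_1, \ldots, a_d) \in G^d$ put
$$ \Lambda(a) = \{ v \in \ZZ^d \mid v \cdot \zeta = 0 \text{ for every } \zeta \in \ZZ^d \text{ with } \textstyle\sum_i \zeta_i a_i = 0 \}. $$
For $v \in \ZZ^d$ and $b \in G$, we write $vb$ for the element of $G^d$ obtained by multiplying $b$ by the coordinates of $v$.

\begin{lemma}\label{l:chain}
Let $r \in G^d$ have all its coordinates $> 0$, let $g \ge 0$ be in $G$, and let $v_0 \in \NN^d$.
Then there are $N \ge 2$, elements $b_1, \ldots, b_N > 0$ of $G$, and vectors $v_1, \ldots, v_N \in \Lambda(r)$, such that
$$ r = \sum_{j=1}^N v_j b_j, \qquad v_j \ge 2v_{j-1} \ \text{ for } 1 \le j \le N, \qquad g \in \sum_{j=1}^N \NN b_j. $$
\end{lemma}
\begin{proof}
Write $G$ as a direct limit as in (D1).
At a sufficiently late stage $\ZZ^\ell$, the element $g$ and the coordinates of $r$ are represented by non-negative vectors.
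The relations among the coordinates of $r$ form a finitely generated group, so at a late stage they hold among the representing vectors.
Moreover, the entries of the vectors representing the coordinates of $r$ tend to infinity with the stage.
Taking the images $g_1, \ldots, g_\ell > 0$ of the basis of a late stage, we get
$$ r = \sum_{l=1}^\ell x_l g_l, \qquad x_l \in \Lambda(r), \qquad x_l \ge 2v_0, \qquad g \in \sum_{l=1}^\ell \NN g_l. $$

Put $N = 2\ell$.
For $l = 1, \ldots, \ell$ in turn, take a large integer $n_l$, use (D2) to choose $e_{2l-1} \in G$ with
$$ \frac{\widehat g_l}{n_l + 1/2} < \widehat e_{2l-1} < \frac{\widehat g_l}{n_l}, $$
and put $e_{2l} = g_l - n_l e_{2l-1}$.
Then $0 < 2e_{2l} < e_{2l-1}$.
For $l \ge 2$ we take $n_l$ so large that also $2e_{2l-1} < e_{2l-2}$.
With $y_{2l-1} = n_lx_l$ and $y_{2l} = x_l$, we have $r = \sum_j y_j e_j$.

Put $e_{N+1} = 0$ and $b_j = e_j - 2e_{j+1} > 0$.
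Put $v_1 = y_1$, and $v_j = 2v_{j-1} + y_j$ for $j \ge 2$.
Summation by parts gives $\sum_j v_jb_j = \sum_j y_je_j = r$.
Each $e_j$ lies in $\sum_i \NN b_i$, hence so do each $g_l$ and $g$.
\end{proof}

\begin{lemma}\label{l:peak}
Let $a \in G^d$ have all its coordinates $> 0$, and let $\tau_1, \ldots, \tau_m$ be distinct extreme states.
Then there are continuous affine functions $\varphi_1, \ldots, \varphi_m \ge 0$ on $\Sigma$ such that $\varphi_s(\tau_s) = 1$ for all $s$, and $\sum_s \tau_s(a_i)\varphi_s \le \widehat a_i$ for all $i$.
\end{lemma}
\begin{proof}
We construct the functions in turn, requiring also that $\varphi_s(\tau_{s'}) = 0$ for $s' \ne s$.
Once $\varphi_1, \ldots, \varphi_{s-1}$ are constructed, the function
$$ \psi = \min_i \frac{1}{\tau_s(a_i)} \Big( \widehat a_i - \sum_{s' < s} \tau_{s'}(a_i)\varphi_{s'} \Big) $$
is continuous, concave and non-negative, and $\psi(\tau_s) = 1$.
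Redefine it to be $0$ at the points $\tau_{s'}$ with $s' \ne s$.
The resulting function is lower semicontinuous, and it is concave because these points are extreme.
It dominates the indicator function of $\{\tau_s\}$, which is convex and upper semicontinuous.
Edwards' theorem gives a function $\varphi_s$ between the two.
\end{proof}

\subsection{Castles in a lacunary system}
Fix a vector $h$ of $d$ positive integers, a vector $\alpha$ of $d$ positive numbers with $h \cdot \alpha = 1$, and a subgroup $\Lambda$ of $\ZZ^d$ whose real span contains $\alpha$.
Let $p \ge 1$ be the generator of $\{h \cdot v \mid v \in \Lambda\}$.

\begin{lemma}\label{l:castle}
Let $(Y,\nu,R)$ be a lacunary system that has $\exp(2\pi i/p)$ as an eigenvalue.
Let $0 < \delta \le 1/100$, and let $\xi$ be a castle of type $h$ whose $i$-th base has measure at most $(1+\delta)\alpha_i$ for each $i$.
Let a non-empty word $w_0$, a finite partition $\sP$ and $\eta > 0$ be given.
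Then there are words $w_0 \lhd w_1 \lhd \cdots \lhd w_N$ and a castle $\xi'$ of type $(\|w_1\|, \ldots, \|w_N\|)$ with the following properties.
\begin{enumerate}
\item[1.]
For $1 \le j \le N$ we have $[w_j] \in \Lambda$ and $[w_j] \le (1+\eta)\|w_j\|\alpha$.
\item[2.]
There is a set of measure at least $1 - 10\delta$ on which $\Phi \circ \xi' = \xi$, and on which the value of $\xi'$ determines the atom of $\sP$.
\end{enumerate}
\end{lemma}
\begin{proof}
The words $w_1$ and $w_2$ will serve to fill gaps.
The other words will be read from homogeneous towers.

\partn{1}
For each multiple $m$ of $p$ there is $v(m) \in \Lambda$ with $h \cdot v(m) = m$, such that $v(m) - m\alpha$ is bounded independently of $m$.
To see this, take a point of $\Lambda$ at bounded distance from $m\alpha$, and correct it by a bounded multiple of a fixed vector $v \in \Lambda$ with $h \cdot v = p$.

Choose a multiple $m_1 > 0$ of $p$ such that $2[w_0] \le v(m) \le (1+\eta)m\alpha$ for all $m \ge m_1$.
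Choose $m_2 > m_1$ with $m_2 \equiv p \pmod{m_1}$ and $v(m_2) \ge 2v(m_1)$.
Take words $w_0 \lhd w_1 \lhd w_2$ with $[w_1] = v(m_1)$ and $[w_2] = v(m_2)$.
Since $\gcd(m_1,m_2) = p$, every multiple of $p$ that is at least $M := m_1m_2$ belongs to $\NN m_1 + \NN m_2$.

\partn{2}
Let $\theta$ be as in \eqref{e:phase}.
The number $p_0 = \gcd(h_1, \ldots, h_d)$ divides $p$.
Modulo $p_0$, the difference between $\theta$ and the second coordinate of $\xi$ is invariant, hence constant.
After adding a constant to $\theta$ we may assume that this difference is zero.
Then for each $y$ in a base of $\xi$, the value $\theta(y)$ lies in the subgroup of $\ZZ/p\ZZ$ generated by the $h_i$.
So there is a word $x$ with fewer than $p$ letters such that $\|x\| \equiv \theta(y) \pmod p$.

\partn{3}
By (E) there are $L$ and a set $E$ with $\nu(E) \ge 1 - \delta/2$, such that for each $y \in E$, each interval $W \ni 0$ with $\#W \ge L$, and each $i$,
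$$ \#\{t \in W \mid \xi(R^ty) = (i,0)\} \le (1+2\delta)\alpha_i \, \#W. $$
Let $\sP'$ be the partition generated by $\sP$, $\xi$ and $\theta$.
From now on $\eps \in (0,\delta/2)$ is sufficiently small in terms of the objects chosen so far.
Take towers for $\sP'$ and $\eps$ as in the definition of a lacunary system.

The \emph{window} of a tower of height $H$ is the set of integers in $[\delta H, (1-6\delta)H)$.
Discard each tower whose floors indexed by the window are all disjoint from $E$.
A window contains at least half of the floors, so the discarded towers have total measure at most $\delta$.
Denote the bases and heights of the remaining towers by $B_j$ and $H_j$, for $j = 3, \ldots, N$, in order of increasing height.
Choose $y_j \in B_j$ whose orbit visits $E$ during the window.

Let $z_j$ be the word listing the towers of $\xi$ that the orbit of $y_j$ traverses completely during the window.
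They occupy an interval of times $C_j = [t_j, t_j + \|z_j\|)$, which omits at most $2\max_i h_i$ points of the window.
Since $(1+2\delta)(1-7\delta) < 1-5\delta$, for small $\eps$ we have
\begin{equation}\label{e:core}
[z_j] \le (1-5\delta)H_j\alpha \quad \text{and} \quad \#C_j \ge (1-8\delta)H_j.
\end{equation}
Let $x_j$ be the word given by part~2 for the point $R^{t_j}y_j$.
Let $m_j$ be the largest multiple of $p$ not exceeding $(1-3\delta)H_j$.

For all $j \ge 3$ we have $m_{j-1} \le \eps m_2 H_j$.
So for small $\eps$ we have $m_j \ge m_1$ and, by \eqref{e:core},
$$ v(m_j) \ge 2v(m_{j-1}) + [x_j] + [z_j]. $$
We can therefore choose words $z_j'$, for $j = 3, \ldots, N$ in turn, such that
$$ w_j := w_{j-1} \, x_j \, z_j \, z_j' \, w_{j-1} \quad \text{satisfies} \quad [w_j] = v(m_j). $$
These words have property~1.

\partn{4}
For $j \ge 3$ put $\sigma_j = t_j - m_{j-1} - \|x_j\|$.
For small $\eps$ we have $0 \le \sigma_j \le 2\delta H_j$ and $\sigma_j + m_j + M \le H_j$.
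So the tower with base $R^{\sigma_j}B_j$ and height $m_j$ is contained in the $j$-th original tower, and it misses the top $M$ floors of the latter.

The function $\theta$ is constant on $B_j$, since two points with different values of $\theta$ lie in different atoms of $\sP'$ at all times.
By the choice of $x_j$ it follows that $\theta = 0$ on $R^{\sigma_j}B_j$.
Hence, along almost every orbit, each gap between consecutive passages through the new towers has a length that is finite, divisible by $p$, and at least $M$.
Cut each gap into intervals of lengths $m_1$ and $m_2$, by a rule that depends only on its length.
Together with the new towers, this defines a castle $\xi'$ of type $(m_1, \ldots, m_N)$.

Consider the points $R^ty$, with $j \ge 3$, $y \in B_j$ and $t \in C_j$, that lie in the same atom of $\sP'$ as $R^ty_j$.
By homogeneity and \eqref{e:core} they form a set of measure at least
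$$ (1-8\delta-\eps)(1-\delta-\eps) \ge 1-10\delta. $$
At such a point $\xi'$ takes the value $(j,t-\sigma_j)$.
This value determines $R^ty_j$, and hence the atom of $\sP$.
By the position of $z_j$ in $w_j$ we also have $\Phi(j,t-\sigma_j) = \xi(R^ty_j) = \xi(R^ty)$.
This proves property~2.
\end{proof}

\subsection{Proof of Theorem~\ref{t:realization}}
Enumerate the positive cone of $G$ as $(g_n)_{n \ge 0}$, and put $\delta_n = 2^{-n}/100$.
For each $s$ fix an increasing sequence $(\sP_n^s)_{n \ge 0}$ of finite partitions that separates the points of $Y_s$.

We construct the words \eqref{e:bordered} by induction.
At level $n$ we will also have a vector $a_n \in G^{d_n}$ with coordinates $a_{n,i} > 0$ and $h_n \cdot a_n = u$.
For each index $s \le n$ we will have a castle $\xi_n^s$ of type $h_n$ in $Y_s$ such that
\begin{equation}\label{e:domination}
\nu_s\big(\xi_n^s = (i,0)\big) \le (1+\delta_n)\tau_s(a_{n,i}) \quad \text{for all } i.
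\end{equation}
We start with $a_{0,1} = u$.

\partn{1}
Suppose that level $n$ is constructed, and put $\Lambda = \Lambda(a_n)$ and $\eta = \delta_{n+1}/2$.
The subgroup $G'$ generated by the coordinates of $a_n$ is free, as $G$ is torsion-free.
The map $\chi \mapsto \chi(a_n)$ identifies $\operatorname{Hom}(G',\ZZ)$ with $\Lambda$, and $\operatorname{Hom}(G',\RR)$ with the real span of $\Lambda$.
So this span contains each $\tau_s(a_n)$.
Since $h_n \cdot \chi(a_n) = \chi(u)$, the generator $p$ of $h_n \cdot \Lambda$ satisfies $u \in pG'$.
Hence $\exp(2\pi i/p)$ is an eigenvalue of each $R_s$.

Apply Lemma~\ref{l:castle} for each index $s \le n$ in turn, with $\alpha = \tau_s(a_n)$, $\delta = \delta_n$, $\xi = \xi_n^s$ and $\sP = \sP_n^s$.
The first application starts from $w_0 = d_n 1 2 \cdots d_n$, and each later one starts from the last word already obtained.
This gives a chain $w_0 \lhd w_1 \lhd \cdots \lhd w_N$, with $N = 0$ if there is no such index.
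For $j \ge 1$, let $s(j)$ be the index that produced $w_j$, and let $\beta_j$ be the measure of the corresponding base in $Y_{s(j)}$.
For each index $s \le n$ we have $\sum_{s(j) = s} \beta_j\|w_j\| = 1$.

Take functions $\varphi_s$ from Lemma~\ref{l:peak}, applied to $a_n$ and these states.
By property~1 of Lemma~\ref{l:castle},
$$ \sum_{j=1}^N [w_j] \frac{\beta_j\varphi_{s(j)}}{1+2\eta} \le \frac{1+\eta}{1+2\eta} \sum_s \tau_s(a_n)\varphi_s < \widehat a_n $$
in every coordinate and at every point of $\Sigma$.
By (D2) we can choose $b_j \in G$ with $\widehat b_j > \beta_j\varphi_{s(j)}/(1+2\eta)$, and so close to this lower bound that all coordinates of
$$ r := a_n - \sum_{j=1}^N [w_j]b_j $$
are $> 0$.
Then $b_j > 0$ and
\begin{equation}\label{e:beta}
\beta_j \le (1+\delta_{n+1})\tau_{s(j)}(b_j).
\end{equation}

Since $[w_j] \in \Lambda$ for $1 \le j \le N$, every relation among the coordinates of $a_n$ also holds for $r$.
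So $\Lambda(r) \subset \Lambda$.
Apply Lemma~\ref{l:chain} to $r$, $g_n$ and $v_0 = [w_N]$, and label the resulting elements and vectors by $j = N+1, \ldots, d_{n+1}$.
Continue the chain by words $w_{j-1} \lhd w_j$ with $[w_j] = v_j$.
Put $w_{n+1,j} = w_j$ and $a_{n+1,j} = b_j$ for $1 \le j \le d_{n+1}$.
Then
\begin{equation}\label{e:step}
a_n = \sum_j [w_{n+1,j}]a_{n+1,j}, \qquad [w_{n+1,j}] \in \Lambda(a_n), \qquad g_n \in \sum_j \NN a_{n+1,j}.
\end{equation}
In particular $h_{n+1} \cdot a_{n+1} = u$.

For $s \le n$, let $\xi_{n+1}^s$ be the castle given by Lemma~\ref{l:castle}, with an empty base for each word not produced by $s$.
It satisfies \eqref{e:domination} by \eqref{e:beta}.
If $s = n+1$ is one of the indices, let $p'$ be the greatest common divisor of the $h_{n+1,j}$.
Then $u \in p'G$, so there is $\theta : Y_s \to \ZZ/p'\ZZ$ as in \eqref{e:phase}.
Apply Alpern's theorem to $R_s^{p'}$ on $\theta^{-1}(0)$, with the heights $h_{n+1,j}/p'$.
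It yields a castle $\xi_{n+1}^s$ of type $h_{n+1}$ for $R_s$ whose bases have measures $\tau_s(a_{n+1,j})$.
This completes the induction.

\partn{2}
Let $(Z,V)$ be the resulting bordered system.
By the first property in \eqref{e:step}, the maps $\zeta \mapsto \zeta \cdot a_n$ induce a positive unital homomorphism from the direct limit of \eqref{e:limit} to $G$.
By the second property, each $\zeta \in \ZZ^{d_n}$ with $\zeta \cdot a_n = 0$ is sent to $0$ in $\ZZ^{d_{n+1}}$, so the homomorphism is injective.
By the third, it maps the positive cone onto that of $G$.
It is therefore an isomorphism.
The measure $\mu_s$ on $Z$ that corresponds to $\tau_s$ gives mass $\tau_s(a_{n,i})$ to each set $\{i_n = i, t_n = t\}$.

\partn{3}
Fix $s$.
Since $\sum_n \delta_n < \infty$, almost every $y \in Y_s$ belongs, for all large $n$, to the set given at step $n$ by property~2 of Lemma~\ref{l:castle}.
For such $y$ there is a unique point $\Psi(y) \in Z$ whose $n$-th coordinate is $\xi_n^s(y)$ for all large $n$.
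Two such points with the same image lie in the same atom of $\sP_n^s$ for all large $n$.
So the measurable map $\Psi$ is injective on a set of full measure.

The top floors of $\xi_n^s$ have total measure at most $1/h_{n,1} \le 4^{-n}$.
Hence almost every $y$ avoids them for all large $n$, and $\Psi \circ R_s = V \circ \Psi$ almost everywhere.

By \eqref{e:domination}, for $n > m$ and $n \ge s$ the distribution of $\Phi_m \circ \cdots \circ \Phi_{n-1} \circ \xi_n^s$ is at most $1+\delta_n$ times the distribution of the $m$-th coordinate under $\mu_s$.
Letting $n \to \infty$, we get $\Psi_*\nu_s \le \mu_s$.
Both are probability measures, so they are equal.
Thus $\Psi$ is an isomorphism from $(Y_s,\nu_s,R_s)$ to $(Z,\mu_s,V)$.
\qed

\section{Indifferent measures are lacunary}\label{s:necessity}
To prove Theorem~\ref{t:necessity}, we first give a criterion for a system to be lacunary.
We then verify it by showing that the past of a typical point copies arbitrarily long prefixes of a single sequence.

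\subsection{A covering lemma}
\begin{lemma}\label{l:covering}
Let $(Y,\nu,R)$ be an ergodic system.
Suppose that for each finite partition $\sP$ and each $\eps > 0$ there are measurable sets $(A_k)_{k \ge 1}$ and positive integers $(n_k)_{k \ge 1}$ with $n_{k+1} \ge 2n_k$, such that:
\begin{enumerate}
\item[1.] any two points of $A_k$ are $(\sP,\eps,n_k)$-close;
\item[2.] the points that belong to $\bigcup_{0 \le t < 2n_k} R^tA_k$ for infinitely many $k$ form a set of positive measure.
\end{enumerate}
Then the system is lacunary.
\end{lemma}
\begin{proof}
Fix $\sP$, $\eps$ and an integer $r \ge 17/\eps$.
Keeping only the large indices in a suitable residue class modulo $r$, we may assume that $n_1 \ge r$ and $n_{k+1} \ge rn_k$.
Almost every orbit enters the set in condition~2.
So almost every point belongs to infinitely many of the sets $A_k^* = \bigcup_{|t| \le 3n_k} R^tA_k$.
We can thus find $\ell$ and a partition of $\{1, \ldots, \ell\}$ into $r$ intervals, such that for each of these intervals $I$ we have $\nu(\bigcup_{k \in I} A_k^*) \ge 1 - 1/r$.

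For $k = \ell, \ell-1, \ldots, 1$ in turn, choose $B_k \subset A_k$ to be the base of a tower of height $n_k$ that is disjoint from the towers already chosen.
By exhaustion we can take $B_k$ maximal modulo null sets; it may be empty.
Every set of positive measure contains the base of a tower of height $n_k$ and of positive measure.
So by maximality, for almost every $y \in A_k$ one of the points $y, \ldots, R^{n_k-1}y$ lies in a tower of index $j \ge k$.

One of the $r$ intervals, say $I$, satisfies $\sum_{k \in I} n_k\nu(B_k) \le 1/r$.
Let $k \in I$, and let $y \in A_k^*$ be a typical point that lies in no tower.
Then $R^ty$ lies in a tower of index $j \ge k$ for some $|t| \le 4n_k$.
For any $D$, the points that are outside the $j$-th tower but within time $D$ of it have measure at most $2D\nu(B_j)$.
Separating the cases $j = k$ and $j > k$, we find that the complement of the towers has measure at most
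$$ \frac1r + \sum_{k \in I} 8n_k\nu(B_k) + \sum_{j=2}^\ell 8n_{j-1}\nu(B_j) \le \frac{17}{r} \le \eps. $$
The non-empty towers are as required.
\end{proof}

\subsection{Proof of Theorem~\ref{t:necessity}}
By Ruelle's inequality \cite{Rue} the entropy of $\mu$ is zero.
So $f$ is invertible on an invariant set of full measure.
We take this set disjoint from the grand orbits of $0$ and $c$, and call its points \emph{typical}.
For typical $x$ we write $x_n = f^n(x)$ for all $n \in \ZZ$.
Let $C_n(x)$ be the set of $y \in [0,1]$ such that, for $0 \le j < n$, the point $f^j(y)$ belongs to the interval $J_0$ or $J_1$ that contains $x_j$.
It is a closed interval containing $x$ in its interior, and $f^n$ is monotone on it.

\begin{lemma}\label{l:prefixes}
For almost every $x$ the length $|C_n(x)|$ tends to $0$.
Furthermore, there is a sequence $(K_j)_{j \ge 1}$ such that, for almost every $x$, the itinerary of $x_{-n}$ begins with $K_1 \cdots K_n$ for infinitely many $n$.
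\end{lemma}
\begin{proof}
\

\partn{1}
Distinct intervals of the form $\bigcap_n C_n(x)$ have disjoint interiors, so only countably many of them are non-degenerate.
If the first assertion fails, then one of them, say $C$, has positive measure.
By recurrence the common itinerary of its typical points has some period $q$, so $f^q$ maps $C$ monotonically into itself.
The recurrent points of this monotone map are fixed by $f^{2q}$, so there are finitely many of them.
This is impossible, since $\mu$ has no atoms.

\partn{2}
Let $(K_j)_{j \ge 1}$ be the limit of the itinerary of $y$ as $y$ increases to $f(c)$.
For typical $x$ we have $x_{-n} < f(c)$.
So if $f(c) \in C_n(x_{-n})$, then the itinerary of $x_{-n}$ begins with $K_1 \cdots K_n$.
If instead $f(c) \notin C_n(x_{-n})$, then $C_n(x_{-n}) \subset [0,f(c))$, and $f$ maps $C_{n+1}(x_{-n-1})$ diffeomorphically onto $C_n(x_{-n})$.

Suppose that the second assertion fails.
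Then for some $N$, on a set of positive measure the latter alternative holds for all $n \ge N$.
Replacing $x$ by $x_{-N}$, we obtain $\gamma > 0$ and a set $E$ of positive measure with the following property.
For all $x \in E$ and $m \ge 1$, the map $f^m$ sends an open interval containing $x_{-m}$ diffeomorphically onto $(x-\gamma,x+\gamma)$.
This interval lies in $C_m(x_{-m})$.
By the Koebe principle \cite[Chapter~IV]{dMvS} there is thus $\gamma' > 0$ such that
$$ |(f^m)'(x)| \ge \gamma'/|C_m(x)| \quad \text{whenever $x$ is typical and } x_m \in E. $$
By part~1, for almost every $x$ the Birkhoff sums $\log|(f^m)'(x)|$ tend to $+\infty$ along the visits to $E$.

On the other hand, $\log|f'|$ is integrable with zero mean.
By Atkinson's recurrence theorem \cite{Atk}, for almost every $x \in E$ there are infinitely many $m \ge 1$ such that $x_m \in E$ and $\log|(f^m)'(x)| \in (-1,1)$.
This is a contradiction.
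\end{proof}

Let $\sP$ and $\eps > 0$ be given.
By the first assertion of Lemma~\ref{l:prefixes}, itineraries generate the $\sigma$-algebra modulo null sets.
So there are $\ell$ and a set $D$ with $\mu(D) < \eps/8$, outside of which the first $\ell$ symbols of the itinerary determine the atom of $\sP$.

For each $k$ with $2^k \ge 2\ell/\eps$, put $n_k = 2^k$.
Let $A_k$ be the set of typical points whose itinerary begins with $K_1 \cdots K_{n_k}$, and which visit $D$ at no more than $\eps n_k/4$ of the times $0, \ldots, n_k-1$.
Two points of $A_k$ lie in different atoms of $\sP$ at no more than $\eps n_k/2 + \ell \le \eps n_k$ of these times.

For almost every $x$ and all large $n$, at most $\eps n/8$ of the points $x_{-n}, \ldots, x_{-1}$ are in $D$.
Take such an $n$ among those given by Lemma~\ref{l:prefixes}, and take $k$ with $n_k \le n < 2n_k$.
Then $x_{-n} \in A_k$.
So almost every $x$ belongs to $\bigcup_{0 \le t < 2n_k} f^t(A_k)$ for infinitely many $k$, and Lemma~\ref{l:covering} completes the proof.
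\qed

\appendix
\section{Lacunary and non-lacunary systems}\label{a:examples}
In this appendix we justify the examples in the introduction and prove Corollary~\ref{c:obstruction}.

\begin{proposition}\label{p:local}
An ergodic system is lacunary if, for each $\sP$ and $\eps > 0$, there is $\beta > 0$ such that there are arbitrarily high $(\sP,\eps)$-homogeneous towers of measure at least $\beta$.
\end{proposition}
\begin{proof}
Take a sequence of such towers, each at least twice as high as the previous one.
The set of points that belong to infinitely many of them has measure at least $\beta$.
So Lemma~\ref{l:covering} applies to their bases.
\end{proof}

Systems of local rank one satisfy this hypothesis with $\beta$ independent of $\sP$ and $\eps$.
They include the systems of finite rank, and in particular irrational rotations and ergodic interval exchanges; see \cite{Fer}.

\begin{proof}[Proof of Corollary~\ref{c:obstruction}]
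Both maps are well known to be ergodic and of zero entropy.
By Corollary~\ref{c:indifferent} we must show that the first is lacunary and the second is not.
In this proof $\|\cdot\|$ denotes the distance to the nearest integer.

\partn{1}
Consider the map of the $2$-torus, with the maximum metric, and fix $\sP$ and $\eps$.
By Lusin's theorem there are $\gamma \in (0,\frac12)$ and a set $D$ of measure less than $\eps/2$, such that points outside $D$ at distance at most $2\gamma$ lie in the same atom.
Let $q$ be the denominator of a convergent of $\alpha$, so that $\|t\alpha\| > 1/(2q)$ for $0 < t < q$.
Then $[0,\gamma/q) \times [0,\gamma)$ is the base of a tower of height $q$ and measure $\gamma^2$, whose floors have diameter at most $2\gamma$.

Apply (E) to $D$ and $\beta = \eps/2$, with $L$ so large that the resulting set has measure at least $1 - \gamma^2/2$.
For $q \ge L$, keep only those points of the base that visit this set at one of the times $0, \ldots, q-1$.
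Each of them visits $D$ at no more than $\eps q/2$ of these times.
What remains is thus a $(\sP,\eps)$-homogeneous tower of measure at least $\gamma^2/2$, and Proposition~\ref{p:local} applies.

\partn{2}
Consider the map of the $3$-torus, and let $\sP$ be the partition given by $100$ equal arcs in the third coordinate.
Let $\eps = 1/20$ and $H \ge 20$, and put $M = \lfloor H/4 \rfloor \ge H/5$.
Suppose that two points are $(\sP,\eps,H)$-close, and let $(x,y,z)$ be their difference.
At time $t$ their third coordinates differ by $\Delta(t) = z + ty + \binom t2 x$.
So $\|\Delta(t)\| \le 1/100$ for all but at most $H/20$ of the times $0 \le t < H$.

Given $1 \le m, m' \le M$, there is $0 \le t < H/2$ such that none of $t$, $t+m$, $t+m'$ and $t+m+m'$ is exceptional.
Hence
$$ \|mm'x\| = \|\Delta(t+m+m') - \Delta(t+m) - \Delta(t+m') + \Delta(t)\| \le 1/25. $$
If $\|m\omega\| \le \gamma \le 1/25$ for all $1 \le m \le M$, then $\|\omega\| \le \gamma/M$.
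Using this twice, we get $\|x\| \le 1/(25M^2) \le 1/H^2$.

So a $(\sP,\eps)$-homogeneous tower of height $H \ge 20$ has measure at most $2/H$.
A family of such towers with $H_1 \ge 20$ and $H_{j+1} \ge 20H_j$ has total measure at most $2/19 < 1 - \eps$.
The system is therefore not lacunary.
\end{proof}

\end{document}
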